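\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\LL}{\mathcal L_\Pi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The optimal Gauss image for mean curvature flow]
{The optimal Gauss image for mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which conditions on the Gauss image extend the long time existence theorem of
Ecker and Huisken to graphs of higher codimension. Let the dimension and the codimension be
at least two, and let $a\ge b>0$ with $ab>1$. We construct a compactly supported map whose
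differential, at each point, either has rank at most one or has singular values bounded by
$(a,b,0,\dots,0)$, and whose graph becomes singular under the mean curvature flow. The
singularity survives $C^0$ perturbations and can be placed in any Riemannian product.
It follows that the area decreasing condition is the weakest open monotone condition on the
Jordan angles which holds for all maps of rank one and guarantees long time existence.
\end{abstract}

\maketitle

\section{Introduction}

Ecker and Huisken \cite{EH} proved that the graph of a function on $\R^m$ with bounded gradient
evolves smoothly by mean curvature for all time. Two features of their theorem matter here.

1. The hypothesis involves only the Gauss image, which has to be relatively compact in an
open hemisphere.

2. The hypothesis is not a smallness condition. Any bound on the gradient will do.

It is a basic problem to find the counterpart of this theorem for a map $f:\R^m\to\R^n$, or for a
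map between Riemannian manifolds. Put $r=\min\{m,n\}$ and let $\la_1\ge\dots\ge\la_r\ge0$ be the
singular values of $df$. The numbers $\theta_i=\arctan\la_i$ are the Jordan angles between the
tangent plane of the graph and $\R^m$. The distance between these two planes in the Grassmannian
is $(\sum\theta_i^2)^{1/2}$. The \emph{slope} of the graph is $\prod(1+\la_i^2)^{1/2}$, and the
\emph{$2$-dilation} of $f$ is $\la_1\la_2$.

One group of results keeps the first feature and gives up the second. Wang \cite{W} obtained
long time existence for compact graphs of slope less than $\sqrt2$. Xin \cite{X} proved it for
complete submanifolds of bounded curvature whose Gauss image lies in a geodesic ball of radius
less than $\frac{\sqrt2}{12}\pi$. Xin and Yang \cite{XY} treated entire graphs of slope less than $2$.

Both features are kept by the \emph{area decreasing} condition
\begin{equation}\label{AD}
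\la_1\la_2<1,\qquad\text{equivalently}\qquad \theta_1+\theta_2<\frac\pi2 .
\end{equation}
It holds for every map of rank one, and it describes the convex region of the Grassmannian
found by Jost and Xin \cite{JX}. Tsui and Wang \cite{TW} proved long time existence under
\eqref{AD} for maps between compact space forms of curvatures $k_1\ge|k_2|$. See \cite{LL,TTW} for
more general manifolds and \cite{SS} for entire graphs of codimension two.

The question of the optimal condition was raised in \cite{W}, and there are reasons to hope for
more than \eqref{AD}. The Bernstein theorems which motivated \cite{X} hold well beyond it.
An entire minimal graph is flat if its gradient is bounded and $m\le3$ \cite{CO,FC}, if its
slope is bounded by a constant less than $3$ \cite{JXY}, or if its $2$-dilation is bounded by a
constant less than $\sqrt2$ and $m\le7$ \cite{DJX}. The four dimensional cone of Lawson and
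Osserman \cite{LO} has $2$-dilation $5$. On the parabolic side, Chau, Chen and Yuan \cite{CCY}
showed that Lagrangian graphs flow for all time if $\la_1\le1+\eta(m)$, for some $\eta(m)>0$.

In this paper we show that, once maps of rank one are admitted, nothing beyond the closure of
\eqref{AD} can be allowed. This is so in each fixed dimension and codimension, already for
surfaces in $\R^4$. The material is arranged as follows.

\tableofcontents

A smooth solution $F:M\times[0,T]\to\overline M$ of the mean curvature flow
\begin{equation}\label{mcf}
\frac{d}{dt}F=H
\end{equation}
is called \emph{proper} if $F$ is a proper map. This is automatic if $M$ is closed. It also holds
if $F(\cdot,0)$ is a proper immersion into Euclidean space and the curvature is bounded on
$[0,T]$. Our main results are the following two theorems.

\begin{thm}\label{A}
Let $m,n\ge2$, and let $a\ge b>0$ satisfy $ab>1$. There are a smooth compactly supported map
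$f:\R^m\to\R^n$ and a time $T<\infty$ with the following properties.

{\rm(i)} At every point,
\begin{equation}\label{G}
\text{either}\quad \rank df\le1,\qquad\text{or}\quad \rank df=2,\ \ \la_1<a,\ \ \la_2<b .
\end{equation}

{\rm(ii)} No smooth proper solution of \eqref{mcf} on $[0,T]$ starts from the graph of $f$,
or from an immersion of $\R^m$ which is sufficiently close to it in the uniform norm.

Likewise, for any closed connected Riemannian manifolds $N_1^m$ and $N_2^n$ there is a smooth map
$f:N_1\to N_2$ satisfying \eqref{G} such that the mean curvature flow in $N_1\times N_2$ of its
graph, and of every sufficiently $C^0$-close immersion, becomes singular in finite time.
\end{thm}

A condition on the Jordan angles is a subset $\mathcal U$ of
$$\Sigma=\{\la\in\R^r:\ \la_1\ge\dots\ge\la_r\ge0\}.$$
We call $\mathcal U$ \emph{monotone} if $\la\in\mathcal U$, $\la'\in\Sigma$ and $\la'_i\le\la_i$ for all $i$
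imply $\la'\in\mathcal U$. Upper bounds for the slope, the Lipschitz constant, the $2$-dilation or the
distance in the Grassmannian are all monotone. We say that $\mathcal U$ \emph{admits rank one} if it
contains $(\la_1,0,\dots,0)$ for every $\la_1\ge0$. This is the second feature above: such a condition
puts no restriction on a map into a line.

\begin{thm}\label{B}
Let $N_1^m$, $N_2^n$ be closed connected Riemannian manifolds with $m,n\ge2$. Let
$\mathcal U\subset\Sigma$ be monotone and admit rank one. Consider the statement

{\rm($*$)} the mean curvature flow of the graph of every smooth map $N_1\to N_2$ with singular
values in $\mathcal U$ is smooth for all time.

Then {\rm($*$)} implies $\la_1\la_2\le1$ on $\mathcal U$. The same implication holds for compactly
supported maps $\R^m\to\R^n$ and proper flows.

If $\mathcal U$ is open in $\Sigma$, and $N_1$, $N_2$ have constant curvatures $k_1\ge|k_2|$, then
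{\rm($*$)} holds if and only if $\la_1\la_2<1$ on $\mathcal U$.
\end{thm}

\begin{rem}
The ``if'' part of the last assertion is the theorem of Tsui and Wang. What is new is the
necessity. It identifies their theorem as the strongest extension of the Ecker--Huisken theorem
by an open monotone condition, for instance on flat tori and on unit spheres.
\end{rem}

\begin{cor}\label{C1}
Let $m,n\ge2$ and $\delta>0$. In each of the settings of Theorem \ref{A} there is a smooth map with
$\la_1\la_2<1+\delta$ and $\la_2<\delta$ everywhere, whose graph has no long time smooth proper flow.
\end{cor}

\begin{cor}\label{C2}
Let $m,n\ge2$. There is a complete $m$-submanifold of $\R^{m+n}$, flat outside a compact set,
whose Gauss image lies in a geodesic ball of radius less than $\frac\pi2$, and which has no long time
smooth proper flow.
\end{cor}

\begin{rem}
In codimension one every radius less than $\frac\pi2$ is admissible by \cite{EH}. Corollary \ref{C2}
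shows that the theorem of \cite{X} cannot be improved that far in any higher codimension.
Our examples have very large gradient at some points of rank one. They do not determine the best
radius, or the best bound for the slope. We also do not determine the type of the first singularity.
\end{rem}

The following picture guides the construction, although the proofs do not rely on it. The graph
contains a long, deep and narrow trench. Its two walls are nearly parallel and are joined along the
floor. If the walls are at distance $D$, the floor retreats like the tip of a grim reaper, with speed
$\pi/D$; compare the thin ancient solutions of \cite{BLT}. In codimension one a graphical trench can
only widen with height. In higher codimension we can pull the walls apart in a second target
direction, keeping the rank equal to one on the walls. We do this in the lower part of the trench,
which thereby becomes a slow medium lying under a fast one. The floor now moves like a refracted
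wave front. If it is steeper than the critical angle, the front in the fast medium runs ahead and cuts
off the lower part of the trench. The critical angle is exceeded exactly when the $2$-dilation on the
floor exceeds $1$.

We prove that the cut takes place by means of two explicit barriers. Barriers in arbitrary
codimension are used as in Ambrosio and Soner \cite{AS}. The final contradiction, between a
vanishing neck and a surviving bulb, is that of the dumbbell \cite{G,E}. For singularities of a
different kind in higher codimension, see Neves \cite{N}.

\section{Folded Graphs}

\subsection{Maximum Principle}

Let $\Pi$ be an $m$-plane in $\R^{m+n}$. We denote by $v^\Pi$ the orthogonal projection of a vector $v$
to $\Pi$. For a function $\Phi(X,t)$ on the ambient space we set
$$\LL\Phi=\partial_t\Phi-\tr_\Pi D^2\Phi .$$
Along a solution of \eqref{mcf}, with $M_t=F(M,t)$ and $\Pi$ the tangent plane,
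\begin{equation}\label{heat}
\Big(\frac d{dt}-\Delta\Big)\Phi(F,t)=\LL\Phi .
\end{equation}
Let $K\subset\R^{m+n}$ be compact and let $\Phi$ be smooth near $K\times[0,T]$. We call $\Phi$ a
\emph{barrier on $K$} if $\LL\Phi<0$ at every point of $K\times[0,T]$ where $\Phi=0$, for every
$m$-plane $\Pi$ with $(D\Phi)^\Pi=0$.

\begin{lem}\label{mp}
Let $\Phi$ be a barrier on $K$ and let $M_t$, $0\le t\le T$, be a smooth proper flow. Suppose that
$\Phi(\cdot,0)<0$ on $M_0\cap K$, and that $\Phi(\cdot,t)<0$ on $M_t\cap\partial K$ for all $t$. Then
$\Phi(\cdot,t)<0$ on $M_t\cap K$ for all $t$.
\end{lem}

\begin{proof}
The set of $(q,t)$ with $F(q,t)\in K$ and $\Phi(F(q,t),t)\ge0$ is compact. If it is not empty, take a
point of it with least $t$. Then $t>0$ and $F(q,t)$ is interior to $K$. At this point $\Phi(F,t)$
vanishes, has a spatial local maximum, and has non-negative time derivative. By \eqref{heat} this
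contradicts the definition of a barrier.
\end{proof}

\begin{rem}\label{stab}
The barrier property is a strict inequality on a compact set of triples $(X,t,\Pi)$, and this set does
not depend on the ambient metric. Formula \eqref{heat} holds in any metric, with the corresponding
trace and Hessian. Hence a barrier remains a barrier for all metrics which are $C^1$-close to the
Euclidean one near $K$. Similarly, if $M_0$ is a closed subset, the inequality $\Phi(\cdot,0)<0$ on
$M_0\cap K$ persists when $M_0$ is replaced by a small neighborhood of it. Both statements hold
uniformly for a compact family of pairs $(K,\Phi)$.
\end{rem}

\subsection{An Optical Problem}

From now on $a$ and $b$ are as in Theorem \ref{A}. Since $a>1$, we can fix
\begin{equation}\label{smu}
1<s<a,\qquad 0<\mu_0<b,\qquad s\mu_0>1 .
\end{equation}
The last inequality says that
$$\sigma=\sqrt{\frac{1+\mu_0^2}{1+s^{-2}}}>1 .$$
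Put $d=1+8/\mu_0$ and choose $L$ so large that
\begin{equation}\label{L}
\sigma(L-d-1)\ge L+6 .
\end{equation}
Fix a smooth function $\mu:\R\to[0,\mu_0]$ which equals $\mu_0$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$.
For $\bar z=(\bar x,\bar w)\in\R^{m-1}\times\R$ define
$$\rho(\bar z)=\sqrt{1+\mu(\bar w)^2},\qquad W(\bar x)=s\big(\sqrt{1+|\bar x|^2}-L\big),$$
$$\Omega=\{W(\bar x)<\bar w<L+6\},\qquad \bar z_*=(0,-d)\in\Omega .$$
The function $\rho$ plays the role of a refractive index. Note that $|\nabla W|<s$, and that
\begin{equation}\label{size}
\bar w\ge W(\bar x)\quad\Longrightarrow\quad \bar w>-sL\quad\text{and}\quad|\bar x|<L+\max\{\bar w,0\}.
\end{equation}

\begin{lem}\label{opt}
There are a number $\al\in(\frac12,1)$ with $\al^{-2}(L+4)<L+5$, and a smooth function $\tau$ on $\R^m$,
such that
\begin{equation}\label{tau}
|\nabla\tau|\le\al^3\rho,\qquad \tau\le-\tfrac18\ \text{ on }\partial\Omega,\qquad \tau(\bar z_*)>L+5 .
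\end{equation}
\end{lem}

\begin{proof}
We first show that any Lipschitz path from $\bar z_*$ to $\partial\Omega$ has
$$\int\rho\,|d\bar z|\ge L+6 .$$
This is clear if the path ends at height $L+6$, because $\rho\ge1$. Otherwise it ends at a zero of
$$P(\bar z)=L+\frac{\bar w}{s}-\sqrt{1+|\bar x|^2}.$$

Suppose that the path stays in $\{\bar w\le-1\}$. There $\rho=\sqrt{1+\mu_0^2}$, while
$|\nabla P|\le\sqrt{1+s^{-2}}$. So the integral is at least $\sigma P(\bar z_*)\ge\sigma(L-d-1)$, and we
apply \eqref{L}.

Suppose that the path reaches the height $-1$. Let $(\bar x,\bar w)$ be its end point and let
$l=\max\{0,-1-\bar w\}$. From $P=0$ and $s>1$ we get $|\bar x|\ge L-2-l/s$. The path travels a vertical
distance at least $d-1+l$ inside $\{\bar w\le-1\}$. By the Cauchy--Schwarz inequality
$\rho\,|d\bar z|\ge|d\bar x|+\mu\,|d\bar w|$. Since $\mu_0>1/s$,
$$\int\rho\,|d\bar z|\ge L-2-\frac ls+\mu_0(d-1+l)\ge L-2+\mu_0(d-1)=L+6 .$$

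Now let $\mathcal D$ be the distance to $\R^m\setminus\Omega$ in the metric $\rho^2|d\bar z|^2$. It is
Lipschitz, it vanishes outside $\Omega$, it satisfies $|\nabla\mathcal D|\le\rho$ almost everywhere, and
$\mathcal D(\bar z_*)\ge L+6$. Choose $\al\in(\frac12,1)$ with
$$\al^4(L+6)>L+5+\tfrac12,\qquad \al^{-2}(L+4)<L+5 .$$
Let $\mathcal D'$ be a mollification of $\mathcal D$ at a sufficiently small scale. As $\rho\ge1$ is
uniformly continuous, $\tau=\al^4\mathcal D'-\frac14$ satisfies \eqref{tau}.
\end{proof}

\subsection{The Initial Submanifold and Its Gauss Image}

Fix a number $\ell$ with
\begin{equation}\label{ell}
\frac\pi2\max\Big\{\al,\frac{\mu_0}{b}\Big\}<\ell<\frac\pi2 .
\end{equation}
We choose three smooth functions on $\R$.
\begin{itemize}
\item $g$ is odd and non-decreasing, $g=\frac\pi2$ on $[\ell,\infty)$, and $\mu_0\max g'<b$. This is
possible by \eqref{ell}.
\item $h$ is even, $h=0$ on $[0,\ell]$, $h'>0$ on $(\ell,\frac\pi2)$, and $h=sL+L+9$ on $[\frac\pi2,\infty)$.
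\item $\chi$ is the identity on $(-\infty,L+8]$, it is constant on $[L+9,\infty)$, and $0\le\chi'\le1$.
\end{itemize}
Write points of the domain as $(x^1,x)\in\R\times\R^{m-1}$, and points of the target as
$(w,u)\in\R\times\R^{n-1}$. For a small $\ep>0$ define $f=(w,u)$ by
\begin{equation}\label{f}
w=\frac1\ep\,\chi\big(W(\ep x)+h(x^1)\big),\qquad u=\big(\mu(\ep w)\,g(x^1),0,\dots,0\big).
\end{equation}
This map is constant outside a compact set. After a translation of the target it is compactly
supported. Let $M_0$ be its graph.

In the sequel $C$, and the constants in $O(\cdot)$, depend only on $m$, $n$ and the data fixed so far.
They do not depend on $\ep$, or on the parameter $\eta$ introduced in \S3.2.

\begin{lem}\label{gauss}
For small $\ep$ we have $\rank df\le1$ where $|x^1|\ge\ell$, and we have $\rank df\le2$, $\la_1<a$,
$\la_2<b$ where $|x^1|\le\ell$. In particular \eqref{G} holds.
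\end{lem}

\begin{proof}
Only $w$ and $u^1$ can be non-constant, and
$$du^1=\mu\,g'\,dx^1+\ep\,\mu'g\,dw .$$
Where $|x^1|\ge\ell$ we have $g'=0$, so the rank is at most one. Where $|x^1|\le\ell$ we have
$dw=\chi'\,\nabla W\cdot dx$. There $df$ differs by $O(\ep)$ from a matrix with two orthogonal rows, of
lengths at most $s$ and $\mu_0\max g'$. Hence
$$\la_1\le\max\{s,\mu_0\max g'\}+C\ep<a,\qquad \la_2\le\mu_0\max g'+C\ep<b. \qedhere$$
\end{proof}

The walls of the trench are almost parallel to the $(x,w)$-plane. We therefore regroup the
coordinates of $\R^{m+n}$ as $X=(z,y)$, where
$$z=(x,w)\in\R^m,\qquad y=(x^1,u)\in\R^n .$$
We also use the slow variables
$$\bar z=(\bar x,\bar w)=\ep z,\qquad \bar t=\ep t .$$
The symbol $\nabla$ denotes the gradient in $\bar z$, and $D$ the gradient in $X$. By \eqref{f}, the part
of $M_0$ with $\bar w<L+8$ consists of
\begin{equation}\label{parts}
\begin{aligned}
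&\text{the floor:}&&|x^1|\le\ell,&&\bar w=W(\bar x);\\
&\text{the walls:}&&\ell<|x^1|<\tfrac\pi2,&&\bar w>W(\bar x),\quad
u^1=\tfrac\pi2\,\mu(\bar w)\operatorname{sgn}x^1 .
\end{aligned}
\end{equation}
On this part \eqref{size} applies, $u=0$ where $\bar w\ge0$, and
\begin{equation}\label{C0}
|y|\le C_0-1,\qquad\text{where}\quad C_0=1+\frac\pi2\sqrt{1+\mu_0^2}.
\end{equation}

\section{Formation of Singularities}

In \S3.1 and \S3.2 we assume that $M_t$ is a smooth proper solution of \eqref{mcf} which starts from
$M_0$ and is defined for
$$0\le t\le T=\frac{L+5}{\ep}.$$
All statements hold for sufficiently small $\ep$, independently of the solution.

\subsection{Confinement under the Mean Curvature Flow}

In the time $T$, diffusion acts only over distances of order $\ep^{-1/2}$. This gives a local version of
the convex hull property. Put
$$\mathcal Z=\{|\bar x|\le2L+6,\ \ -sL-2\le\bar w\le L+6\}.$$
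By \eqref{size}, $\overline\Omega\subset\mathcal Z$.

\begin{lem}\label{conf}
Let $(z,y)\in M_t$ with $\bar z\in\mathcal Z$ and $|y|\le C_0$. Then

{\rm(a)} $|y|<C_0$;

{\rm(b)} $\bar w\ne-sL-2$, and $|\bar x|\ne L+6$ if $\bar w\le3$;

{\rm(c)} $|x^1|\le\frac\pi2+C\ep$ and $|u|\le C\ep$ if $1\le\bar w\le3$.
\end{lem}

\begin{proof}
Let $\bar z_0\in\mathcal Z$, and let $K$ be the closed ball of radius $1/\ep$ about $X_0=(z_0,0)$. Let
$e\in\R^n$ be a unit vector and $|c|\le C_0+1$. Suppose that
\begin{equation}\label{hull0}
\langle y,e\rangle\le c\quad\text{on }M_0\cap K .
\end{equation}
Consider
$$\Phi=\langle y,e\rangle-c-2\ep^3N^2,\qquad N=1+|X-X_0|^2+(2m+6)t .$$
We have $\LL N=6$ and
$$\LL N^2=12N-8\,|(X-X_0)^\Pi|^2\ge4N ,$$
so $\Phi$ is a barrier. It is negative on $M_0\cap K$ at time $0$. On $\partial K$ it is at most
$\ep^{-1}+C_0+1-2\ep^{-1}<0$. By Lemma \ref{mp}, $\Phi<0$ on $M_t\cap K$. At a point $(z_0,y)$ with
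$|y|\le C_0$ we have $N\le C/\ep$. Therefore
\begin{equation}\label{hull}
\langle y,e\rangle\le c+C\ep\qquad\text{if }(z_0,y)\in M_t,\ |y|\le C_0 .
\end{equation}

On $K$ we have $|\bar z-\bar z_0|\le1$, so $M_0\cap K$ is described by \eqref{parts}. By \eqref{C0},
\eqref{hull0} holds with $c=C_0-1$ for every $e$. This gives (a).

If $\bar w_0=-sL-2$, or if $|\bar x_0|=L+6$ and $\bar w_0\le3$, then $M_0\cap K$ is empty by \eqref{size}.
We may take $c=-C_0-1$, and then \eqref{hull} cannot hold at any point. This gives (b).

If $1\le\bar w_0\le3$, then $|x^1|\le\frac\pi2$ and $u=0$ on $M_0\cap K$. Take $e=\pm\partial_{x^1}$ with
$c=\frac\pi2$, and then all $e\perp\partial_{x^1}$ with $c=0$. This gives (c).
\end{proof}

\subsection{Main Estimates}

Both barriers below are modelled on the grim reaper $\cos x^1=\exp(t-x^2)$. The first one encloses
the trench. It shows that in the fast medium the floor retreats with speed at least $\al^2$.

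\begin{pro}\label{neck}
$M_T$ has no point with $\bar w=2$, $|\bar x|\le L+6$ and $|y|\le C_0$.
\end{pro}

\begin{proof}
Let $K=\{|\bar x|\le L+6,\ 1\le\bar w\le3,\ |y|\le C_0\}$. Fix a unit vector $v\in\R^{m-1}$ and define
$$\tau_v=\al^{-2}\big(L+4-\langle\bar x,v\rangle\big)+(L+14)(\bar w-2)^2,$$
$$E=\exp\Big(\frac{\al^3(\bar t-\tau_v)}{\ep}\Big),\qquad \Phi=E-\cos(\al x^1)+|u|^2 .$$

We check that $\Phi$ is a barrier on $K$. We have
$$\partial_t\log E=\al^3,\qquad D\log E=-\al^3\nabla\tau_v,\qquad D^2\log E=O(\ep),$$
and $|\nabla\tau_v|\ge\al^{-2}$. With $\nu=\nabla\tau_v/|\nabla\tau_v|$ it follows that
$$\LL\Phi\le E\big(\al^3+C\ep-\al^2|\nu^\Pi|^2\big)-\al^2\cos(\al x^1)\,|\partial_{x^1}^\Pi|^2
-2\sum_j|\partial_{u^j}^\Pi|^2 .$$
The vectors $\nu$, $\partial_{x^1}$, $\partial_{u^1},\dots,\partial_{u^{n-1}}$ are orthonormal, and their
orthogonal complement has dimension $m-1$. Since $\Pi$ has dimension $m$,
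$$|\nu^\Pi|^2+|\partial_{x^1}^\Pi|^2+\sum_j|\partial_{u^j}^\Pi|^2\ge1 .$$
At a zero of $\Phi$ we have $0<E\le\cos(\al x^1)\le1$. Thus
$$\LL\Phi\le E\,(\al^3-\al^2+C\ep)<0 .$$

Next we check the initial and boundary inequalities. On $M_0\cap K$ we have $|\bar x|<L+3$, so
$\tau_v\ge1$. Also $|x^1|\le\frac\pi2$ and $u=0$ there. By Lemma \ref{conf}, $M_t$ can meet $\partial K$ only
where $\bar w=1$ or $\bar w=3$. At such points $\tau_v\ge-8+(L+14)\ge\bar t+1$, and part (c) of that lemma
applies. In both cases
$$\Phi\le\exp(-\al^3/\ep)-\cos\frac{\al\pi}2+C\ep<0 .$$
By Lemma \ref{mp}, $\Phi<0$ on $M_T\cap K$. The same is true with $-v$ in place of $v$.

At a point of $K$ with $\bar w=2$, choose the sign of $v$ so that $\langle\bar x,v\rangle\ge0$. Then
$\tau_v\le\al^{-2}(L+4)<L+5$. At time $T$ this gives $E>1$ and $\Phi>0$, so the point is not on $M_T$.
\end{proof}

The second barrier lies between the walls, and it turns with them as $\mu$ varies. It shows that the
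floor retreats no faster than the level sets of the function $\tau$ of Lemma \ref{opt}. Define
$$\xi(\bar z)=\frac{(1,\mu(\bar w),0,\dots,0)}{\al\,\rho(\bar z)^2}\in\R^n,\qquad
p(z,y)=\langle y,\xi(\bar z)\rangle ,$$
and let $z_*=\bar z_*/\ep$.

\begin{pro}\label{bulb}
For $0\le t\le T$, $M_t$ has no point with $z=z_*$, $p=0$ and $|y|\le C_0$.
\end{pro}

\begin{proof}
Let $K=\{\bar z\in\overline\Omega,\ |y|\le C_0,\ |p|\le\pi\}$ and $\kappa=\al^{-4}\rho^{-2}$. The function
$\kappa$ is bounded above and below by positive constants. For a small $\eta>0$ define
$$E=\exp\Big(\frac{\kappa(\bar z)\,(\bar t-\tau(\bar z))}{\ep}\Big),\qquad
\Psi=\cos p-E+\eta\big(|y|^2+L+5-\bar t\,\big).$$
The last term of $\Psi$ lies between $0$ and $C\eta$ on $K\times[0,T]$. We shall fix $\eta$ first and
then take $\ep$ small.

\smallskip
\emph{Step 1. $\Psi$ is a barrier on $K$.} Consider a point where $\Psi=0$, and a plane $\Pi$ with
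$(D\Psi)^\Pi=0$. Then
\begin{equation}\label{zero}
0\le E-\cos p\le C\eta,\qquad E\le2 .
\end{equation}
Put $Y=\sum_{j=1}^n|\partial_{y^j}^\Pi|^2$, so that $\tr_\Pi D^2|y|^2=2Y$ and $|\xi^\Pi|\le C\sqrt Y$.

The function $p$ is linear in $y$. Its mixed second derivatives are $O(\ep)$, and its second
derivatives in $z$ are $O(\ep^2)$. Hence
$$Dp=\xi+O(\ep),\qquad |\tr_\Pi D^2p|\le C(\ep\sqrt Y+\ep^2).$$
Using $\cos p\le E\le2$ we obtain
\begin{equation}\label{cos}
\LL\cos p=\cos p\,|(Dp)^\Pi|^2+\sin p\,\tr_\Pi D^2p\le E\,|\xi^\Pi|^2+C(\ep\sqrt Y+\ep^2).
\end{equation}

For the exponential term we have $\partial_t\log E=\kappa$, $D^2\log E=O(\ep)$, and
$$D\log E=-\kappa\nabla\tau+(\bar t-\tau)\nabla\kappa .$$
The last summand is bounded, and it is also $O(\ep|\log E|)$. Since $E(1+|\log E|)\le C\sqrt E$ for
$E\le2$, we get
\begin{equation}\label{exp}
DE=-\kappa E\,\nabla\tau+O(\ep),\qquad
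-\LL E\le E\big(\kappa^2|(\nabla\tau)^\Pi|^2-\kappa\big)+C\ep\sqrt E .
\end{equation}

Introduce the vectors
$$v_1=\kappa^{-1/2}\xi,\qquad v_2=\kappa^{1/2}\nabla\tau .$$
They are orthogonal, because $v_1$ points in a $y$-direction and $v_2$ in a $z$-direction. We have
$|v_1|=\al$, and $|v_2|\le\al$ by \eqref{tau}. Adding \eqref{cos}, \eqref{exp} and the contribution of the
last term of $\Psi$ gives
\begin{equation}\label{sum}
\LL\Psi\le\kappa E\big(|v_1^\Pi|^2+|v_2^\Pi|^2-1\big)-2\eta Y-\eta\ep
+C\big(\ep\sqrt Y+\ep\sqrt E+\ep^2\big).
\end{equation}

We now use the condition $(D\Psi)^\Pi=0$. By \eqref{zero} and \eqref{exp},
$$D\Psi=\kappa^{1/2}\big(-\sin p\;v_1+\cos p\;v_2\big)+O(\eta+\ep).$$
Therefore
\begin{align*}
|v_1^\Pi|^2+|v_2^\Pi|^2
&=|(-\sin p\;v_1+\cos p\;v_2)^\Pi|^2+|(\cos p\;v_1+\sin p\;v_2)^\Pi|^2\\
&\le C(\eta+\ep)^2+\al^2 .
\end{align*}
As $\al<1$, the first term on the right of \eqref{sum} is at most $-c_1E$ once $\eta$ and $\ep$ are small,
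where $c_1>0$ depends on neither. By Young's inequality,
$$\LL\Psi\le-\eta\ep+\frac{C\ep^2}{\eta}.$$
For fixed $\eta$ this is negative when $\ep$ is small.

\smallskip
\emph{Step 2. Initial and boundary inequalities.} Where $\bar z\in\partial\Omega$ we have
$E\ge\exp(\kappa/(8\ep))$ by \eqref{tau}, so $\Psi<0$. Where $|p|=\pi$ we have $\Psi\le-1+C\eta<0$. By Lemma
\ref{conf}(a), $M_t$ does not meet $K\cap\{|y|=C_0\}$. Thus $\Psi<0$ on $M_t\cap\partial K$.

The points of the floor which lie in $K$ have $\bar z\in\partial\Omega$, so $\Psi<0$ there. On the walls,
\eqref{parts} gives
$$|p|=\frac{|x^1|+\frac\pi2\mu^2}{\al(1+\mu^2)}\in\Big[\frac\ell\al,\frac{\pi}{2\al}\Big].$$
By \eqref{ell} and $\al>\frac12$, this interval is contained in $(\frac\pi2,\pi)$. Hence
$\Psi\le\cos(\ell/\al)+C\eta<0$ on the walls if $\eta$ is small. Thus $\Psi(\cdot,0)<0$ on $M_0\cap K$.

\smallskip
By Lemma \ref{mp}, $\Psi<0$ on $M_t\cap K$. A point with $z=z_*$, $p=0$ and $|y|\le C_0$ belongs to $K$.
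There $\bar t\le L+5<\tau$, so $E<1$ and $\Psi>0$. Such a point is not on $M_t$.
\end{proof}

\subsection{Proof of the First Main Theorem}

Fix $\ep$ so small that all the preceding statements hold. Part (i) of Theorem \ref{A} is Lemma
\ref{gauss}. We prove (ii), first for the graph itself.

Suppose that a smooth proper flow exists on $[0,T]$. Consider the $n$-dimensional half ball
$$\mathcal H=\{z=z_*,\ |y|\le C_0,\ p\ge0\}.$$
By Lemma \ref{conf}(a) and Proposition \ref{bulb}, $M_t$ never meets its boundary. The flow is a proper
homotopy, so the intersection number mod $2$ of $F(\cdot,t)$ with $\mathcal H$ does not depend on $t$.

The points of $M_0$ with $z=z_*$ are given by
$$x=0,\qquad h(x^1)=-d-W(0).$$
The right side is positive, because $\bar z_*\in\Omega$, and it is less than $\max h$. So there are exactly
two such points, one on each wall. The intersection is transversal at both, since $h'\ne0$ there, and
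$p$ has the sign of $x^1$. The intersection number is therefore $1$, and
\begin{equation}\label{meet}
M_T\cap\mathcal H\ne\emptyset .
\end{equation}

The half ball $\mathcal H$ is contained in the compact set
$$\mathcal B=\{|\bar x|\le L+6,\ \ -sL-2\le\bar w\le2,\ \ |y|\le C_0\}.$$
By Lemma \ref{conf}(a),(b) and Proposition \ref{neck}, $M_T$ does not meet $\partial\mathcal B$. Since $M_T$
is connected, \eqref{meet} implies
\begin{equation}\label{inside}
M_T\subset\mathcal B .
\end{equation}
This is impossible for a proper immersion of $\R^m$.

We turn to perturbations. Lemma \ref{mp} was applied only to the compact families of barriers in the
proof of Lemma \ref{conf}, to the two barriers of Proposition \ref{neck}, and to the barrier of Proposition
\ref{bulb}. All their domains lie in one large closed ball $\mathcal K\subset\R^{m+n}$, which we take to
contain also $\mathcal B$ and the graph of $f$ over the support of $df$. In each application the boundary
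inequality either holds on the ambient set or follows from Lemma \ref{conf}. By Remark \ref{stab}, Lemma
\ref{conf} and Propositions \ref{neck} and \ref{bulb} remain true, with the same constants, under both of
the following changes:
\begin{itemize}
\item the initial immersion is replaced by a sufficiently $C^0$-close one;
\item the metric near $\mathcal K$ is replaced by a sufficiently $C^1$-close one.
\end{itemize}
The initial intersection number with $\mathcal H$ is unchanged as well. So \eqref{inside} follows again,
and (ii) is proved.

Finally let $N_1$ and $N_2$ be closed and connected. Multiply both metrics by a large constant
$\Lambda^2$, and take normal coordinates at a point of each factor. As $\Lambda\to\infty$, the product metric
converges to the Euclidean metric in $C^1$ near $\mathcal K$. In these coordinates \eqref{f} defines a map
$N_1\to N_2$, extended as a constant outside the chart. Ranks do not depend on the metrics. On the
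compact part of the support of $df$ where $|x^1|\le\ell$, the strict inequalities of Lemma \ref{gauss}
persist for large $\Lambda$. The common scaling does not change singular values, so \eqref{G} holds for the
original metrics.

Suppose that the flow of this graph, or of a sufficiently $C^0$-close immersion, is smooth on $[0,T]$ in
the rescaled metric. The argument above gives \eqref{inside}. But the composition of $F(\cdot,T)$ with the
projection to $N_1$ is homotopic to the identity. It has degree $1$ mod $2$ and is therefore onto. This
contradicts \eqref{inside}, since $\mathcal B$ projects into a coordinate ball. Hence the flow in the
original metric becomes singular no later than $\Lambda^{-2}T$. \qed

\subsection{Proof of the Second Main Theorem}

Let $\mathcal U$ be monotone and admit rank one. Suppose that it contains a point $\la$ with
$\la_1\la_2>1$. Apply Theorem \ref{A} with $a=\la_1$ and $b=\la_2$. At the points where the resulting map has
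rank at most one, its singular values lie in $\mathcal U$ because $\mathcal U$ admits rank one. At all other
points they lie in $\mathcal U$ by monotonicity. So ($*$) fails, both for $N_1,N_2$ and in the Euclidean
setting. This proves the first part of Theorem \ref{B}.

If $\mathcal U$ is open and contains a point $\la$ with $\la_1\la_2=1$, then it contains $(1+\delta)\la$ for small
$\delta>0$. Thus ($*$) implies $\la_1\la_2<1$ on an open $\mathcal U$. The converse is the following known result
(\cite[Theorem A and the remark after it]{TW}; see also \cite[Theorem 2]{LL}).

\emph{Let $N_1,N_2$ be closed manifolds of constant curvatures $k_1\ge|k_2|$, with $\dim N_1\ge2$. If a smooth
map $N_1\to N_2$ satisfies $\la_1\la_2<1$ everywhere, then the mean curvature flow of its graph exists
smoothly for all time.}

This completes the proof of Theorem \ref{B}. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
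We may assume $\delta\le1$. Apply Theorem \ref{A} with $a=(1+\delta)/\delta$ and $b=\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Apply Theorem \ref{A} with $a=b=\sqrt3$. At a point of rank two, the distance from the tangent plane to
$\R^m$ is at most $\frac{\sqrt2}{3}\pi<\frac\pi2$. At a point of rank at most one it is at most
$\arctan(\max|df|)$. This is less than $\frac\pi2$, because $f$ has compact support.
\end{proof}

\end{document}
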